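\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\hh}{\mathbb{H}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\debar}{\overline{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf The Fueter-Sce phenomenon\\ beyond hypercomplex subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

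\begin{document}
\maketitle

\begin{abstract}
By the theorems of Fueter and Sce, a power of the Laplacian turns power series in a quaternionic or paravector variable into monogenic functions. Their extensions to other algebras keep the variable in a subspace whose elements satisfy a quadratic equation.

We remove this restriction. Let $V_0$ be any Euclidean subspace of a finite-dimensional power-associative algebra on which the exponential is bounded. We prove that a Fueter-Sce theorem holds on $\rr\oplus V_0$ if, and only if, the eigenvalues of the variable have unit gradients and Hessians of even index, and we find the exponent. The same condition characterizes Huygens' principle for an associated hyperbolic system. It holds on the span of the quadratic cone of every finite-dimensional real $C^*$-algebra with an imaginary unit, with no parity hypothesis. It also yields Fueter-Sce theorems for full matrix algebras, for the Albert algebra and for the minuscule representations, including those of $E_6$ and $E_7$.
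\end{abstract}

\section{Introduction}

This paper characterizes the linear subspaces of an algebra on which the Fueter-Sce theorem is true. The answer has three features. It is a necessary and sufficient condition, of which Sce's parity hypothesis is the simplest case. It is met by large families of subspaces whose elements satisfy no quadratic equation. Finally, it identifies the Fueter-Sce phenomenon with Huygens' principle for a first-order system. We begin by recalling what is known.

Fueter proved in~\cite{fueter} that the Laplacian of a power series in a quaternionic variable lies in the kernel of the Cauchy-Riemann operator $\debar$. Sce~\cite{sce} proved the same for $\Delta^{(N-1)/2}$ on the paravectors of the Clifford algebra $C\ell(0,N)$ with $N$ odd. For even $N$, Qian~\cite{qian} used a fractional Laplacian. The theorem was extended to the octonions in~\cite{dentonisce}, to hypercomplex subspaces of alternative $*$-algebras in~\cite{perotticr}, and to partial-slice monogenic functions in~\cite{xs,hsx1,hsx2}. Ghiloni and Stoppato~\cite{gs} obtained a multi-axial version, in several steps, for $T$-regular functions over associative $*$-algebras. Perotti~\cite{trees} then proved a general version for Dunkl-regular functions over alternative $*$-algebras.

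In all these results the variable lies in a subspace $\rr\oplus V_0$ on which $y^2$ is a scalar for each $y\in V_0$. In an associative algebra such a subspace generates a quotient of a Clifford algebra, however general the ambient algebra is. It is also small. Slice-regular functions are defined on the whole quadratic cone~\cite{gp}, and for $m\geq3$ no hypercomplex subspace of $C\ell(0,m)$ contains that cone. Since power series make sense on any subspace, one may ask on which subspaces the theorem survives.

Let $V_0$ be a real subspace of a finite-dimensional power-associative algebra, with a scalar product and an orthonormal basis $v_1,\ldots,v_N$. We call $V=\rr\oplus V_0$ \emph{admissible} if $e^y$ is bounded on $V_0$. This is automatic for hypercomplex subspaces and for spaces of skew elements of a $C^*$-algebra. Write $x=x_0+y$ and set
\[\debar:=\partial_0+\sum_{s=1}^Nv_s\partial_s\,,\qquad\Delta:=\sum_{s=0}^N\partial_s^2\,.\]
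The eigenvalues of $y$ have the form $i\lambda(y)$, where the real functions $\lambda$ are locally analytic off an algebraic set. Our main result is the following.

\begin{theorem}\label{thm:intro}
For an admissible subspace $V$, the following are equivalent.
\begin{enumerate}
\item There is $m\in\nn$ such that $\debar\Delta^mx^k\equiv0$ for all $k\in\nn$.
\item Each $\lambda$ has $|\nabla\lambda|=1$, and its Hessian has an even number of negative eigenvalues almost everywhere.
\item The Fourier transform of $y\mapsto e^y$ is supported in the unit sphere.
\end{enumerate}
In this case the least possible $m$ is half the largest rank of these Hessians.
\end{theorem}

On a hypercomplex subspace $\lambda=\pm|y|$, and the Hessian of $-|y|$ has $N-1$ negative eigenvalues. This is Sce's theorem. The second result we single out needs no parity hypothesis.

\begin{theorem}\label{thm:introcstar}
Let $A$ be a finite-dimensional real $C^*$-algebra with an imaginary unit, for instance $C\ell(0,m)$ with any $m\geq1$. The conditions of Theorem~\ref{thm:intro} hold on the linear span of the quadratic cone of $A$, for a suitably normalized trace form.
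\end{theorem}

Fueter's original theorem is, after complexification, the case $d=2$ of the next statement.

\begin{corollary}\label{cor:matrix}
On $d\times d$ matrices $X$, with $d\geq2$, set $\partial_{ab}:=\partial/\partial X_{ab}$. For every holomorphic function $f$ of one variable, the matrix function
\[F:=\Big(\sum_{a<b}(\partial_{aa}\partial_{bb}-\partial_{ab}\partial_{ba})\Big)^{d-1}f(X)\]
satisfies $\partial_{ab}F_{ce}=\partial_{ac}F_{be}=\partial_{eb}F_{ca}$ for all indices. It is nonzero if $f$ is a polynomial of degree at least $2d-2$.
\end{corollary}

Several ingredients have a history. The distribution in condition 3 is the Weyl calculus of Anderson and Nelson~\cite{anderson,nelson,jefferies}, and its support is a case of the lacuna problem of~\cite{abg}. In the homogeneous examples, the smallness of this support is closely related to results of G{\aa}rding~\cite{garding47} and Harish-Chandra~\cite{hc}, and to the theory of Riesz distributions~\cite{fk}. Our proof of sufficiency uses no group action. It integrates along straight rays, by the change of variables familiar from the work of Chern and Lashof~\cite{cl}. To our knowledge, the criterion and the resulting non-quadratic Fueter-Sce theorems are new.

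After the preliminaries of Section~\ref{sec:pre}, Section~\ref{sec:nec} proves that condition 2 is necessary and Section~\ref{sec:suf} that it is sufficient. Section~\ref{sec:main} finds the exponent and the further equations satisfied by the transform. Section~\ref{sec:ex} applies the criterion, and Section~\ref{sec:multi} gives a multi-axial version in the spirit of~\cite{gs}.

\section{Preliminaries}\label{sec:pre}

An algebra is \emph{power-associative} if each element generates an associative subalgebra. Associative, alternative and Jordan algebras have this property. Real algebras are always embedded in their complexifications.

\begin{assumption}
We fix a finite-dimensional unital power-associative complex algebra $A$, with any norm, and an admissible subspace $V=\rr\oplus V_0$ with $N=\dim V_0\geq1$. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the scalar product and the norm of $V_0$. We set $H(y):=-iy$ and $H_s:=H(v_s)$. Elements of $A$ act on $A$-valued functions by left multiplication.
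\end{assumption}

\begin{lemma}\label{lem:spectral}
There is a real homogeneous polynomial $p(t,y)$ on $\rr\times V_0$, monic of degree $\delta$ in $t$, with the following properties.
\begin{enumerate}
\item $p(H(y),y)=0$, and all roots of $p(\cdot,y)$ are real. The discriminant of $p(\cdot,y)$ is not identically zero. We let $U\subseteq V_0$ be the set where it does not vanish, and we set
\[\C:=\{(t,y)\in\rr\times U:p(t,y)=0\}\,.\]
\item $R(t,y):=(t-H(y))^{-1}$ equals $q/p$ for an $A$-valued polynomial $q$. The function $P:=q/\partial_tp$ is bounded and nowhere zero on $\C$. For $y\in U$, the $\delta$ elements $P(t,y)$ are orthogonal idempotents with sum $1$, and $H(y)P=PH(y)=tP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be the minimal polynomial of $H(y)$ over the field of rational functions of $y$. It divides the characteristic polynomial of left multiplication by $H(y)$, so its coefficients are polynomials by Gauss's lemma. It is homogeneous by uniqueness. For $y$ outside a proper algebraic set, $p(\cdot,y)$ is the minimal polynomial of $H(y)$. Its roots are then real and simple, because $e^{irH(y)}$ is bounded for $r\in\rr$. By continuity the roots are real for every $y$, and so are the coefficients.

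Set $q:=(p(t,y)-p(H,y))/(t-H)$. The elements $P$ are the Lagrange idempotents of $H(y)$. They are bounded because
\[P(t,y)=\lim_{L\to\infty}\frac1L\int_0^Le^{-irt}e^{ry}\,dr\,.\]
They are nonzero on a dense set. They are then nonzero everywhere, since the norms of nonzero idempotents are bounded below.
\end{proof}

The projection $\C\to U$ is a $\delta$-sheeted covering, and we give $\C$ the measure $dy$. Locally $\C$ is the graph of an analytic function $t=\lambda(y)$, homogeneous of degree $1$. We regard
\[\mu:=\nabla\lambda\in V_0\,,\qquad B:=\operatorname{Hess}\lambda\]
as functions on $\C$. They are rational in $(t,y)$. Euler's identity gives $t=\langle y,\mu\rangle$ and $By=0$. We write $\ind B$ for the number of negative eigenvalues of $B$, with multiplicity. Each monic irreducible factor of $p$ is real, and the points of $\C$ are Zariski dense in its zero set.

Let $f$ be holomorphic near the points $x_0+it$, where $t$ runs over the roots of $p(\cdot,y)$. We define
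\[f(x):=\frac1{2\pi i}\oint f(z)(z-x)^{-1}dz\,.\]
This agrees with substitution in power series. If $f(\bar z)=\overline{f(z)}$, it restricts on the quadratic cone to the slice-regular function induced by $f$. When $A$ is associative, our results on $\debar$ and $\Delta$ extend at once to sums $\sum_jf_j(x)a_j$ with $a_j\in A$.

We shall use homogeneous operators $D=D(\partial_0,\partial_y)$ with constant coefficients. The coefficients may be any linear maps from $A$ to a finite-dimensional complex vector space.

\begin{lemma}\label{lem:transfer}
For such a $D$, the following are equivalent: $Dx^k\equiv0$ for all $k$; $D(i\partial_t,\partial_y)R\equiv0$; $Df(x)\equiv0$ for every holomorphic $f$.
\end{lemma}

\begin{proof}
We have $(z-x)^{-1}=-iR(i(x_0-z),y)$, and this equals $\sum_kx^kz^{-k-1}$ for large $|z|$. Now apply the definition of $f(x)$.
\end{proof}

Under this substitution, $\Delta$ becomes $-\Box$, where $\Box:=\partial_t^2-\Delta_y$. The operator $\debar$ becomes $i(\partial_t+\sum_sH_s\partial_s)$.

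\begin{lemma}\label{lem:order}
Fix $m\in\nn$. Then $\debar\Delta^mx^k\equiv0$ for all $k$ if, and only if, $\Box^{m+1}R\equiv0$, that is, $\Delta^{m+1}x^k\equiv0$ for all $k$.
\end{lemma}

\begin{proof}
Applying $\Box^{m+1}$ to $(t-H)R=1$ gives
\[(t-H)\,\Box^{m+1}R=-2(m+1)\Big(\partial_t+\sum_sH_s\partial_s\Big)\Box^mR\,.\]
Left multiplication by $t-H(y)$ is invertible for generic $(t,y)$. The claim follows from Lemma~\ref{lem:transfer}.
\end{proof}

\begin{definition}
$V$ is a \emph{Fueter-Sce subspace} if the conditions of Lemma~\ref{lem:order} hold for some $m$. The least such $m$ is the \emph{exponent} of $V$.
\end{definition}

The \emph{Weyl distribution} of $V$ is the tempered $A$-valued distribution $\W$ on $V_0$ given by
\[\W(\varphi):=(2\pi)^{-N}\int_{V_0}e^y\,\widehat\varphi(y)\,dy\,,\qquad\widehat\varphi(y):=\int_{V_0}\varphi(\xi)e^{-i\langle\xi,y\rangle}d\xi\,.\]
We have $\Delta^{m+1}e^x=e^{x_0}(\Delta_y+1)^{m+1}e^y$. Hence the conditions of Lemma~\ref{lem:order} are equivalent to $(1-|\xi|^2)^{m+1}\W=0$. A compactly supported distribution has finite order, so we obtain the next lemma.

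\begin{lemma}\label{lem:weyl}
$V$ is a Fueter-Sce subspace if, and only if, $\W$ is supported in the unit sphere.
\end{lemma}

We also need a theorem of G{\aa}rding~\cite{garding59}. Let $p$ be homogeneous, monic in $t$ and real-rooted in $t$ for real $y$. Let $\Gamma$ be the component of $(1,0)$ in the real set $\{p\neq0\}$. Then $p(X+iY)\neq0$ for all real $X$ and all $Y\in\Gamma$.

\section{Rays, and necessity of the criterion}\label{sec:nec}

We first study the consequences of the eikonal equation $|\mu|=1$. It implies $|t|\leq|y|$ on $\C$, hence on the whole real zero set of $p$. By G{\aa}rding's theorem and homogeneity, for complex $t$ and $y$,
\begin{equation}\label{eq:garding}
p(t,y)=0\quad\Longrightarrow\quad|\im t|\leq|\im y|\,.
\end{equation}

\begin{lemma}\label{lem:rays}
Assume $|\mu|=1$ on $\C$. For $z=(t,y)\in\C$ and $s\in\rr$, set $\Phi_s(z):=(t+s,y+s\mu(z))$. Then $p(\Phi_sz)=0$ for all $s$, and $\Phi_sz\in\C$ for all but finitely many $s$. For these $s$,
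\begin{equation}\label{eq:rays}
\mu(\Phi_sz)=\mu(z)\,,\qquad B(\Phi_sz)\,(1+sB(z))=B(z)\,,\qquad P(\Phi_sz)=P(z)\,,
\end{equation}
and $1+sB(z)$ is invertible. Moreover, $H(\mu)P=PH(\mu)=P$ on $\C$.
\end{lemma}

\begin{proof}
Differentiating $|\nabla\lambda|^2=1$ gives $B\mu=0$. So the integral curves of $\nabla\lambda$ are straight lines, along which $\mu$ is constant and $\lambda$ grows at unit rate. This proves $p(\Phi_sz)=0$ and $\mu(\Phi_sz)=\mu(z)$ for small $s$. Both identities are rational in $s$, so they persist. The discriminant at $y+s\mu$ is a polynomial in $s$ that is nonzero at $s=0$, so it has finitely many zeros.

Differentiating $\mu\circ\Phi_s=\mu$ with respect to $y$ gives the second formula in~\eqref{eq:rays}. If $(1+sB)v=0$, that formula gives $Bv=0$, whence $v=0$.

The function $s\mapsto P(\Phi_sz)$ is rational, with denominator $g(s):=\partial_tp(t+s,y+s\mu)$, and $g(0)\neq0$. Let $\im s>0$. By~\eqref{eq:garding}, the roots of $p(\cdot,y+s\mu)$ have imaginary part at most $\im s$. The Gauss-Lucas theorem gives $\partial_tp(t+s+i\varepsilon,y+s\mu)\neq0$ for all $\varepsilon>0$. Letting $\varepsilon\to0$, Hurwitz's theorem shows that $g$ has no zeros in the upper half-plane. Since $g$ is real, all its zeros are real. Thus $P(\Phi_sz)$ is a rational function with only real poles, and it is bounded on the real line by Lemma~\ref{lem:spectral}. It is therefore constant.

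Finally, $H(y+s\mu)P=PH(y+s\mu)=(t+s)P$ for infinitely many $s$. Comparing the coefficients of $s$ proves the last claim.
\end{proof}

Consider a rational function whose denominator is a power of $p$. Near a point of $\C$, it is uniquely the sum of an analytic function and of finitely many terms $a(y)(t-\lambda)^{-j}$ with $j\geq1$. For $R$ the only such term is $P(t-\lambda)^{-1}$. A direct computation gives
\begin{equation}\label{eq:box}
\Box\frac{a}{(t-\lambda)^j}=j(j+1)\frac{(1-|\mu|^2)\,a}{(t-\lambda)^{j+2}}-j\frac{Ta}{(t-\lambda)^{j+1}}-\frac{\Delta_ya}{(t-\lambda)^j}\,,
\end{equation}
where $Ta:=2\langle\mu,\nabla\rangle a+(\tr B)a$ is the transport operator of geometrical optics.

If $|\mu|=1$, then $T$ acts along the rays. By~\eqref{eq:rays}, $\tr B(\Phi_sz)$ is the logarithmic derivative of $\det(1+sB(z))$. Hence, on the ray through $z$ and for small $s$,
\begin{equation}\label{eq:transport}
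T=2\varrho^{-1}\frac{d}{ds}\,\varrho\,,\qquad\varrho(s):=\det(1+sB(z))^{1/2}\,.
\end{equation}
In this case~\eqref{eq:box} shows that $\Box^kR$ has a pole of order at most $k+1$ along $\C$. Since $P$ is constant on rays, the coefficient of $(t-\lambda)^{-k-1}$ at $z$ is
\begin{equation}\label{eq:leading}
(-1)^kk!\,T^kP=(-2)^kk!\,\varrho^{(k)}(0)\,P\,.
\end{equation}

\begin{proposition}\label{prop:nec}
If $V$ is a Fueter-Sce subspace, then at each point of $\C$ we have $|\mu|=1$, and each nonzero eigenvalue of $B$ has even multiplicity.
\end{proposition}

\begin{proof}
Let $\Box^kR\equiv0$, with $k\geq1$. By~\eqref{eq:box}, the coefficient of $(t-\lambda)^{-2k-1}$ in $\Box^kR$ is $(2k)!\,(1-|\mu|^2)^kP$. Since $P\neq0$, we get $|\mu|=1$.

The next nontrivial coefficient gives $T^kP\equiv0$. By~\eqref{eq:transport} and~\eqref{eq:rays}, $\varrho^{(k)}\equiv0$ on each ray. So $\varrho$ is a polynomial, and $\det(1+sB)$ is its square.
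\end{proof}

\section{Huygens' principle, and sufficiency of the criterion}\label{sec:suf}

The converse rests on one observation. When the index is even, the Jacobian of $\Phi_s$ never changes sign, so its absolute value is a polynomial in $s$.

\begin{proposition}\label{prop:suf}
Assume that $|\mu|=1$ on $\C$ and that $\ind B$ is even almost everywhere. Then $\W$ is supported in the unit sphere.
\end{proposition}

\begin{proof}
As a first step, we show that $\W$ is supported in the closed unit ball. Let $y$ be complex and let $t_1,\ldots,t_\delta$ be the roots of $p(\cdot,y)$. Newton's interpolation formula gives
\[e^y=e^{iH(y)}=\sum_{k=0}^{\delta-1}c_k\prod_{l=1}^k(H(y)-t_l)\,,\]
where $c_k$ is the divided difference of $t\mapsto e^{it}$ at $t_1,\ldots,t_{k+1}$. By~\eqref{eq:garding} and the Hermite-Genocchi formula, $|c_k|\leq e^{|\im y|}$. Also $|t_l|\leq C|y|$. Thus
\[\|e^y\|\leq C'(1+|y|)^{\delta-1}e^{|\im y|}\,,\]
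and the Paley-Wiener-Schwartz theorem~\cite[Theorem 7.3.1]{hormander} applies.

As a second step, we set up a change of variables. Let $\C_s:=\{z\in\C:\Phi_sz\in\C\}$. By Lemma~\ref{lem:rays}, $\Phi_s$ is a diffeomorphism of $\C_s$ onto $\C_{-s}$, with inverse $\Phi_{-s}$ and Jacobian $\det(1+sB)$. Each $z$ lies in $\C_s$ for all but finitely many $s$. By Fubini's theorem, $\C_s$ and $\C_{-s}$ have full measure for almost every $s$.

By~\eqref{eq:rays}, an eigenvalue $b$ of $B(z)$ becomes the eigenvalue $b/(1+sb)$ of $B(\Phi_sz)$. It changes sign exactly when $1+sb<0$. Hence the sign of $\det(1+sB(z))$ is $(-1)^{\ind B(z)+\ind B(\Phi_sz)}$, which equals $1$ almost everywhere. For almost every $s$ and every integrable $G$, we conclude that
\begin{equation}\label{eq:change}
\int_\C G=\int_\C G(\Phi_sz)\det(1+sB(z))\,dy\,.
\end{equation}

As a last step, let $\varphi$ be smooth, with compact support in the open unit ball. The function $F(t,y):=e^{it}P(t,y)\widehat\varphi(y)$ is integrable on $\C$, and $(2\pi)^N\W(\varphi)=\int_\C F$. Choose a continuous $\eta\geq0$ on $\rr$ with integral $1$. Apply~\eqref{eq:change} to $G(t,y)=F(t,y)\eta(t-s)$ and integrate in $s$. Since $P$ is constant on rays,
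\[\int_\C F=\int_\C\eta(t)\,e^{it}P(z)\left(\int_\rr e^{is}\det(1+sB(z))\,\widehat\varphi(y+s\mu)\,ds\right)dy\,.\]
The same computation with $\|F\|$ in place of $F$ justifies the use of Fubini's theorem.

Because $|\mu|=1$, we have $\widehat\varphi(y+s\mu)=\int_\rr g(r)e^{-irs}dr$, where
\[g(r):=\int_{\langle\xi,\mu\rangle=r}\varphi(\xi)e^{-i\langle\xi,y\rangle}d\xi\,.\]
The function $g$ is smooth, with compact support in $(-1,1)$. The factor $\det(1+sB(z))$ is a polynomial in $s$. So the inner integral is a linear combination of derivatives of $g$ at $r=1$, and it vanishes. Hence $\W(\varphi)=0$.
\end{proof}

For a system of equations, Propositions~\ref{prop:nec} and~\ref{prop:suf} read as follows.

\begin{corollary}[Huygens' principle]
Let $H_1,\ldots,H_N$ be linearly independent Hermitian matrices. The fundamental solution of
\[\partial_tu+\sum_{s=1}^NH_s\,\partial u/\partial\xi_s=0\]
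is supported on the light cone $|\xi|=|t|$ if, and only if, the eigenvalues of $\sum_sy_sH_s$ have unit gradients and Hessians of even index almost everywhere.
\end{corollary}

\begin{proof}
Take $v_s=iH_s$. The Fourier transform of $\W$ is $e^{-iH(y)}$. So the fundamental solution at time $t$ is the image of $\W$ under $\xi\mapsto t\xi$. Now apply Lemma~\ref{lem:weyl} and the two propositions.
\end{proof}

\section{The Fueter-Sce theorem on admissible subspaces}\label{sec:main}

The argument above does not give the exponent. We obtain it by comparing two rates of decay along a ray. Throughout this section $V$ is a Fueter-Sce subspace, and $2n$ is the largest rank of $B$ on $\C$. This rank is even by Proposition~\ref{prop:nec}.

\begin{lemma}\label{lem:vanishing}
Let $G$ be a vector-valued rational function of $(t,y)$, homogeneous of degree $-e$, with $\Box G\equiv0$. Assume that $p^oG$ is a polynomial, where $o\in\nn$ and $e>o+n$. Then $G\equiv0$.
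\end{lemma}

\begin{proof}
Suppose $G\not\equiv0$. Having negative degree, $G$ has poles. Let $p_1$ be the product of the monic irreducible factors of $p$ along which it has a pole, and set $\C_1:=\C\cap\{p_1=0\}$. Let $r$ be the largest rank of $B$ on $\C_1$.

The closure $M$ of $\mu(\C_1)$ is a semialgebraic subset of the unit sphere, of dimension $r$. The points of $\C_1$ where $B$ has smaller rank have an image whose closure has smaller dimension; see~\cite[Chapters 2 and 9]{bcr}. We can thus choose $\mu_0\in M$ outside that closure, such that $M$ is a smooth $r$-dimensional manifold near $\mu_0$.

Rays starting in $\C_1$ stay in $\{p_1=0\}$. Letting $s\to\infty$ shows that $p_1(1,\mu)=0$ on $\C_1$, whence $p_1(1,\mu_0)=0$. We claim that $1$ is a simple root of $p_1(\cdot,\mu_0)$.

If not, take points $y_\nu\in U$ tending to $\mu_0$. There are roots $t_\nu\neq t'_\nu$ of $p_1(\cdot,y_\nu)$ that both tend to $1$. Let $\mu_\nu,\mu'_\nu$ be the corresponding gradients. They are unit vectors with $\langle y_\nu,\mu_\nu\rangle=t_\nu$ and $\langle y_\nu,\mu'_\nu\rangle=t'_\nu$, so both tend to $\mu_0$. For large $\nu$ the Hessians at both points have rank $r$, so their ranges are the tangent spaces of $M$. Since $By_\nu=0$, both $\mu_\nu$ and $\mu'_\nu$ are critical points of $\langle y_\nu,\cdot\rangle$ on $M$. On $M$ we have $\langle\mu_0,\xi\rangle=1-\frac12|\xi-\mu_0|^2$, which has a nondegenerate critical point at $\mu_0$. So $\langle y_\nu,\cdot\rangle$ has only one critical point near $\mu_0$ for large $\nu$. This gives $\mu_\nu=\mu'_\nu$ and $t_\nu=t'_\nu$, a contradiction. The claim is proven.

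The simple root extends to an analytic homogeneous function $\lambda$ on an open convex cone $O\ni\mu_0$. It satisfies $|\nabla\lambda|=1$ and $\nabla\lambda(\mu_0)=\mu_0$. Since $p_1^oG$ is a polynomial, the leading term of $G$ along the graph of $\lambda$ is $a(y)(t-\lambda)^{-j}$, with $1\leq j\leq o$. Here $a\not\equiv0$ is analytic on all of $O$ and homogeneous of degree $j-e$. By~\eqref{eq:box}, $Ta=0$.

Choose $y\in O\cap U$ so close to $\mu_0$ that $\mu:=\nabla\lambda(y)\in O$, and such that $a(y)\neq0$. Then $y+s\mu\in O$ for all $s\geq0$. By~\eqref{eq:transport},
\[a(y+s\mu)=\det(1+sB)^{-1/2}a(y)\,.\]
As $B$ has rank at most $2n$, the norm of this expression is at least $cs^{-n}$ for large $s$, with $c>0$. On the other hand, homogeneity gives
\[a(y+s\mu)=s^{j-e}a(\mu+y/s)=O(s^{o-e})\,.\]
Hence $e\leq o+n$, against the hypothesis.
\end{proof}

In general $\debar$ is not elliptic, and the transform satisfies more equations than $\debar F=0$. They are described by the \emph{plane waves}
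\[(x_0+i\langle\mu(z),y\rangle)^k\,P(z)\,,\qquad z\in\C,\ k\in\nn\,.\]

\begin{definition}
A function $F$ is \emph{regular} if $DF\equiv0$ for every homogeneous constant-coefficient operator $D$ that annihilates all plane waves. These are the $D$ with $D(1,i\mu)P=0$ on $\C$.
\end{definition}

By Lemma~\ref{lem:rays}, a regular function is harmonic and satisfies both $\debar F=0$ and $\partial_0F+\sum_s(\partial_sF)v_s=0$. We can now state the main theorem, which contains Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:main}
An admissible subspace $V$ is a Fueter-Sce subspace if, and only if, $|\mu|=1$ on $\C$ and $\ind B$ is even almost everywhere. In this case the exponent of $V$ is half the largest rank of $B$. Denote it by $n$. Then $\Delta^nf(x)$ is regular for every holomorphic $f$, and $\Delta^nx^k\not\equiv0$ for all large $k$.
\end{theorem}

\begin{proof}
The equivalence follows from Lemma~\ref{lem:weyl} and Propositions~\ref{prop:nec} and~\ref{prop:suf}.

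Let $k$ be the largest integer with $\Box^kR\not\equiv0$. The function $\Box^kR$ is annihilated by $\Box$ and has degree $-2k-1$. Its poles along $\C$ have order at most $k+1$, so $p^{k+1}\Box^kR$ is a polynomial. Lemma~\ref{lem:vanishing} gives $k\leq n$. At a point where $B$ has rank $2n$, the polynomial $\varrho$ has degree $n$, and~\eqref{eq:leading} shows that $\Box^nR\not\equiv0$. So $k=n$, and $n$ is the exponent.

In particular $\Delta^nx^{k_0}\not\equiv0$ for some $k_0$. Since $\partial_0x^k=kx^{k-1}$, the same holds for all $k\geq k_0$.

Now let $D$ have order $l$ and annihilate all plane waves. The function $G:=D(i\partial_t,\partial_y)\Box^nR$ is annihilated by $\Box$ and has degree $-(2n+l+1)$. Its poles have order at most $n+l+1$. By~\eqref{eq:leading}, the coefficient of that order is a scalar multiple of $D(1,i\mu)P=0$. So $p^{n+l}G$ is a polynomial. Lemma~\ref{lem:vanishing} gives $G\equiv0$, and Lemma~\ref{lem:transfer} gives $D\Delta^nf(x)\equiv0$.
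\end{proof}

\section{Families of Fueter-Sce subspaces}\label{sec:ex}

\subsection{Hypercomplex subspaces}

If $y^2=-|y|^2$ on $V_0$, then $\lambda=\pm|y|$. So $V$ is a Fueter-Sce subspace exactly when $N$ is odd, with exponent $(N-1)/2$. This recovers the theorems of~\cite{fueter,sce,dentonisce} for the functions $f(x)$. These are the only cases in which $\debar$ is elliptic by itself.

\begin{proposition}
Let $V$ be a Fueter-Sce subspace on which $\debar$ is elliptic. Then $y^2=-|y|^2$ for all $y\in V_0$, and $N$ is odd.
\end{proposition}

\begin{proof}
Let $(t,y)\in\C$. Lemma~\ref{lem:rays} gives $H(y-t\mu)P=0$. By ellipticity, left multiplication by a nonzero element of $V_0$ is injective, so $y=t\mu$ and $t^2=|y|^2$. Hence $H(y)^2=|y|^2$. Since $(t,y)\mapsto(-t,-y)$ preserves $\C$, the branch $\lambda=-|y|$ occurs. Its Hessian has index $N-1$.
\end{proof}

\subsection{Compact Lie algebras and $C^*$-algebras}

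Let $K$ be a compact connected group with Lie algebra $\mathfrak k\neq0$, and let $\pi$ be a unitary representation of $K$ on $\cc^d$ that is faithful on $\mathfrak k$. We identify $\mathfrak k$ with its image $V_0\subset M_d(\cc)$ and give it an invariant scalar product. Fix a maximal abelian subalgebra $\mathfrak t$. We regard roots and weights as elements of $\mathfrak t$, so that the eigenvalues of $h\in\mathfrak t$ are the numbers $i\langle w,h\rangle$.

\begin{theorem}\label{thm:lie}
$\rr\oplus\mathfrak k$ is a Fueter-Sce subspace if, and only if, every weight of $\pi$ has length $1$. Its exponent is the maximum, over the weights $w$, of the number of positive roots not orthogonal to $w$.
\end{theorem}

\begin{proof}
A generic $y$ is conjugate to a regular $h\in\mathfrak t$. Near $h$, each eigenvalue is given by $\lambda(\Ad(k)h')=\langle w,h'\rangle$ for a weight $w$. Its gradient is orthogonal to the orbits, so $\nabla\lambda(\Ad(k)h')=\Ad(k)w$. Thus $|\mu|=|w|$.

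Differentiating shows that $B=0$ on $\mathfrak t$ and that $B[X,h]=[X,w]$ for $X\in\mathfrak k$. So $B$ is the scalar $\langle\alpha,w\rangle/\langle\alpha,h\rangle$ on the real plane attached to a positive root $\alpha$. Its index is therefore even, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{examples}
Let $\mathfrak k$ be simple and $\pi$ irreducible. All weights have the same length exactly when $\pi$ is minuscule, that is, when they form one Weyl orbit. Up to scaling the metric, these are therefore precisely the irreducible representations of simple Lie algebras that carry a Fueter-Sce theorem. The exponent is $k(d-k)$ for $\mathfrak{su}(d)$ on $\Lambda^k\cc^d$. It is $16$ for $E_6$ on $\cc^{27}$, and $27$ for $E_7$ on $\cc^{56}$. Fueter's theorem is the case of $\mathfrak{su}(2)$ on $\cc^2$.
\end{examples}

For these examples we also obtain an inverse theorem. For paravectors, the corresponding integral is the dual Radon transform of~\cite{clss}.

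\begin{proposition}\label{prop:inverse}
Let $\pi$ be irreducible, with weights forming the Weyl orbit of a unit vector $w$. Let $P_w$ be the orthogonal projection onto the weight space of $w$. There is $c\neq0$ such that, for every polynomial $f$,
\[\Delta^nf(x)=c\int_Kf^{(2n)}\big(x_0+i\langle\Ad(k)w,y\rangle\big)\,\pi(k)P_w\pi(k)^{-1}\,dk\,.\]
The kernel of $f\mapsto\Delta^nf(x)$ consists of the polynomials of degree less than $2n$. Its image consists of all regular polynomials that are equivariant under conjugation by $K$.
\end{proposition}

\begin{proof}
Homogeneous scalar-valued operators of order $m$ form the dual space of the homogeneous $A$-valued polynomials of degree $m$. So a regular homogeneous polynomial of degree $m$ is a linear combination of plane waves. The plane waves of degree $m$ lie in one $K$-orbit. Let $I_m$ be their average. Then every equivariant regular homogeneous polynomial of degree $m$ is a multiple of $I_m$. By Schur's lemma, $I_m$ restricts to $x_0^m\tr(P_w)/d\neq0$ on the real axis.

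In particular $\Delta^nx^{m+2n}=c_mI_m$. Applying $\partial_0$ gives $mc_m=(m+2n)c_{m-1}$, so $c_m=c\,(m+2n)!/m!$ for a constant $c$. It is nonzero by Theorem~\ref{thm:main}. All claims follow.
\end{proof}

A finite-dimensional real $C^*$-algebra $A$ is a direct sum of algebras $M_d(\rr)$, $M_d(\cc)$ and $M_d(\hh)$, with conjugate transposition. Let $A^-$ be its space of skew elements. An \emph{imaginary unit} is a $J\in A^-$ with $J^2=-1$. The quadratic cone is the union of the planes $\rr+\rr J$. We give $A^-$ the orthogonal sum of the forms $\frac12\tr(yy^*)$ on real summands and $\tr(yy^*)$ on the others. The next statement contains Theorem~\ref{thm:introcstar}.

\begin{theorem}
Let $A^-\neq0$. Then $\rr\oplus A^-$ is a Fueter-Sce subspace if, and only if, $A$ has an imaginary unit. In this case $\rr\oplus A^-$ is the span of the quadratic cone. The exponent is the largest of the numbers $d-2$, $d-1$, $2d-1$ attached to the summands $M_d(\rr)$, $M_d(\cc)$, $M_d(\hh)$, respectively.
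\end{theorem}

\begin{proof}
$A$ has an imaginary unit exactly when it has no summand $M_d(\rr)$ with $d$ odd. If there is such a summand, then $0$ is an eigenvalue of every $y\in A^-$, and the condition $|\mu|=1$ fails.

Otherwise, $A^-$ is a sum of Lie algebras $\mathfrak{so}(d)$ with $d$ even, $\mathfrak u(d)$ and $\mathfrak{sp}(d)$, acting in their standard representations and the duals of these. The weights are $\pm\varepsilon_j$, where the $\varepsilon_j$ are orthonormal for our scalar product. Theorem~\ref{thm:lie} applies, and counting the roots that involve $\varepsilon_1$ gives the exponents.

Finally, each $y\in A^-$ lies in a unital $*$-subalgebra isomorphic to some $\cc^r$. There it is a real linear combination of the imaginary units $(\pm i,\ldots,\pm i)$.
\end{proof}

\begin{example}
For $C\ell(0,4)\cong M_2(\hh)$, the paravectors do not form a Fueter-Sce subspace. The span of the quadratic cone is $\rr\oplus\rr^4\oplus\Lambda^2\rr^4$. It is a Fueter-Sce subspace of dimension $11$ and exponent $3$.
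\end{example}

\begin{example}
Let $V_0=\mathfrak u(d)$, with $|y|^2=\tr(yy^*)$, so that the exponent is $d-1$. The identity $\sum_sv_sXv_s=-\tr X$ allows direct checks. It gives $\debar x=1-d$ and $\debar(\tr x)=d-1$, as well as
\[\Delta x^3=2(3-2d)x-2\tr x\,,\qquad\debar\Delta x^3=4(d-1)(d-2)\,.\]
So a single Laplacian cannot suffice when $d\geq3$. For $d=3$ the same identity gives $\Delta^2x^5=40(x+\tr x)$, which is annihilated by $\debar$.
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:matrix}]
Take $V_0=\mathfrak{su}(d)$ with $|y|^2=\frac{d-1}d\tr(yy^*)$. The weights of $\cc^d$ have length $1$, and the exponent is $d-1$. The space $V$ is a real form of $M_d(\cc)$, and
\[\Delta=\frac{2d}{d-1}\sum_{a<b}(\partial_{aa}\partial_{bb}-\partial_{ab}\partial_{ba})\,.\]
The plane waves are $(\tr XP)^kP$, with $P$ a projection of rank one. They satisfy the stated equations because $P_{ba}P_{ce}=P_{ca}P_{be}$. Apply Theorem~\ref{thm:main} and Proposition~\ref{prop:inverse} to polynomials $f$. The identities extend from $V$ to $M_d(\cc)$, and then to all $f$ by the Cauchy integral.
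\end{proof}

\subsection{Jordan algebras and sphere maps}

We refer to~\cite[Chapters III and IV]{fk} for the spectral and Peirce decompositions in a Euclidean Jordan algebra.

\begin{theorem}
Let $\mathcal J$ be a simple Euclidean Jordan algebra of rank $r\geq2$ and Peirce constant $a$, with its trace form. Then $\rr\oplus i\mathcal J\subset\mathcal J\otimes\cc$ is a Fueter-Sce subspace if, and only if, $a$ is even. Its exponent is $a(r-1)/2$.
\end{theorem}

\begin{proof}
Write a generic element of $\mathcal J$ as $h=\sum_j\lambda_jc_j$, for a Jordan frame $(c_j)$. The spectral decomposition shows that the subspace is admissible. We have $\nabla\lambda_j=c_j$, which has length $1$.

Differentiate $c_j^2=c_j$ and $hc_j=\lambda_jc_j$. The first identity shows that each derivative of $c_j$ lies in $\bigoplus_{k\neq j}\mathcal J_{jk}$. The second shows that the Hessian of $\lambda_j$ is the scalar $(\lambda_j-\lambda_k)^{-1}$ on $\mathcal J_{jk}$ for $k\neq j$, and is zero on the other Peirce spaces. Each $\mathcal J_{jk}$ has dimension $a$. So the rank is $a(r-1)$, and the indices are $0,a,\ldots,(r-1)a$. Now apply Theorem~\ref{thm:main}.
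\end{proof}

Thus the Hermitian matrices over $\cc$ and $\hh$ have exponents $r-1$ and $2r-2$. The Albert algebra has exponent $8$. The real symmetric matrices are excluded. The next family needs no symmetry at all.

\begin{proposition}
Let $H_1,\ldots,H_N$ be linearly independent Hermitian $d\times d$ matrices with $\sum_s(\psi^*H_s\psi)^2=|\psi|^4$ for all $\psi\in\cc^d$. Then the orthonormal basis $v_s=iH_s$ defines a Fueter-Sce subspace, of exponent at most $d-1$.
\end{proposition}

\begin{proof}
The operator $\sum_sH_s\otimes H_s$ preserves symmetric tensors, and by polarization it is the identity on them. Let $\psi$ be a unit eigenvector of $H(y)$ for $\lambda(y)$, with $y\in U$. Then $\mu_s=\psi^*H_s\psi$, so $|\mu|=1$.

Write $H_s\psi=\mu_s\psi+w_s$. Projecting $\sum_sH_s\psi\otimes H_s\psi=\psi\otimes\psi$ onto $\psi^\perp\otimes\psi^\perp$ gives $\sum_sw_s\otimes w_s=0$. That is, the matrix $W$ with columns $w_s$ has $WW^T=0$. Second-order perturbation theory gives $B=Q+\overline Q$, where $Q:=W^*GW$ and $G$ is the inverse of $\lambda-H(y)$ on the range of $1-P$, extended by zero. Now $Q\overline Q=0$. So the Hermitian matrices $Q$ and $\overline Q$ have orthogonal ranges and equal spectra. Hence $\ind B=2\ind Q$, and $B$ has rank at most $2(d-1)$.
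\end{proof}

An example is the space of matrices $i\left(\begin{smallmatrix}b&Z\\Z^*&-b\end{smallmatrix}\right)$, with $b$ real, $Z$ a complex matrix of any fixed size, and squared norm $b^2+\tr ZZ^*$.

\section{A multi-axial version}\label{sec:multi}

The $T$-regular functions of~\cite{gs} involve a mirror and several anticommuting hypercomplex blocks. We show that arbitrary Fueter-Sce subspaces can serve as blocks.

\begin{assumption}
$A$ is associative, and $\rr\oplus V_1,\ldots,\rr\oplus V_\tau$ are Fueter-Sce subspaces with exponents $n_1,\ldots,n_\tau$. The elements $w_1,\ldots,w_q$ are anticommuting square roots of $-1$. Elements of any two distinct spaces among $V_1,\ldots,V_\tau$ and $\operatorname{Span}(w_1,\ldots,w_q)$ anticommute.
\end{assumption}

Any Fueter-Sce subspaces of associative algebras can be put in this position. It suffices to pass to the tensor product and to tensor each block with one of a family of anticommuting square roots of $1$. This replaces each eigenvalue $\lambda$ by $\pm\lambda$, which preserves the criterion by Proposition~\ref{prop:nec}.

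The variables are $\alpha=(\alpha_0,\ldots,\alpha_q)$ and $y_h\in V_h$. Let $D_h$ and $\Delta_h$ be the operators $\sum_sv_s\partial_s$ and $\sum_s\partial_s^2$ of $V_h$. In this section,
\[\debar:=\partial_{\alpha_0}+\sum_{s=1}^qw_s\partial_{\alpha_s}+\sum_{h=1}^\tau D_h\,,\qquad\Delta:=\Delta_\alpha+\sum_{h=1}^\tau\Delta_h\,.\]
Set $u^h_k:=y_h^k/k!$, and let $\epsilon_1,\ldots,\epsilon_\tau$ be the standard basis of $\nn^\tau$. We consider finite sums
\begin{equation}\label{eq:Tfunction}
f=\sum_{\gamma\in\nn^\tau}u^1_{\gamma_1}\cdots u^\tau_{\gamma_\tau}\,c_\gamma(\alpha)\,,
\end{equation}
where the $A$-valued polynomials $c_\gamma$ satisfy
\begin{equation}\label{eq:Tregular}
\Big(\partial_{\alpha_0}+(-1)^{|\gamma|}\sum_sw_s\partial_{\alpha_s}\Big)c_\gamma=\sum_h(-1)^{\gamma_1+\cdots+\gamma_{h-1}}c_{\gamma+\epsilon_h}\,.
\end{equation}
For hypercomplex blocks, these are exactly the strongly $T$-regular polynomials.

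\begin{theorem}
Let $n:=n_1+\cdots+n_\tau$. If $f$ is given by~\eqref{eq:Tfunction} and~\eqref{eq:Tregular}, then $\debar\Delta^nf\equiv0$ and $\Delta^{n+1}f\equiv0$.
\end{theorem}

\begin{proof}
On families $c=(c_\gamma)$, define
\[(S_hc)_\gamma:=(-1)^{\gamma_1+\cdots+\gamma_{h-1}}c_{\gamma+\epsilon_h}\,,\qquad(S_0c)_\gamma:=-(-1)^{|\gamma|}\sum_sw_s\partial_{\alpha_s}c_\gamma\,.\]
These operators anticommute, and~\eqref{eq:Tregular} reads $\partial_{\alpha_0}c=\sum_{h=0}^\tau S_hc$. Applying this twice gives $\Delta_\alpha c_\gamma=\sum_{h\geq1}c_{\gamma+2\epsilon_h}$.

On sequences $u=(u_k)$ of polynomials in $y_h$, define $(\Lambda_hu)_k:=\Delta_hu_k+u_{k-2}$, where terms with negative index are zero. By the last identity, $\Delta$ acts on sums of the form~\eqref{eq:Tfunction} as $\Lambda_1+\cdots+\Lambda_\tau$, with $\Lambda_h$ acting on the $h$-th sequence. In the single block $\rr\oplus V_h$, we have
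\[(\partial_0^2+\Delta_h)^m\frac{(x_0+y_h)^j}{j!}=\sum_{k=0}^j\frac{x_0^{j-k}}{(j-k)!}(\Lambda_h^mu^h)_k\,.\]
Set $\psi^h:=\Lambda_h^{n_h}u^h$. Lemma~\ref{lem:order} gives $\Lambda_h\psi^h=0$ and $D_h\psi^h_k=-\psi^h_{k-1}$. The multinomial formula now yields $\Delta^{n+1}f\equiv0$ and
\[\Delta^nf=\frac{n!}{n_1!\cdots n_\tau!}\sum_\gamma\psi^1_{\gamma_1}\cdots\psi^\tau_{\gamma_\tau}\,c_\gamma\,.\]
Each $\psi^h_k$ is a combination of products of elements of $V_h$, in which the number of factors has the parity of $k$. Moving an element of another block past $\psi^h_k$ thus produces the sign $(-1)^k$. So $\debar$ replaces $c$ in the last sum by $\partial_{\alpha_0}c-\sum_{h=0}^\tau S_hc$, which is zero.
\end{proof}

For hypercomplex blocks, this is the associative polynomial case of Perotti's general Fueter theorem~\cite{trees}, which is the one-step form of the construction in~\cite{gs}.

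\section{Concluding remarks}

Theorem~\ref{thm:main} decides, for every admissible subspace, whether a power of the Laplacian maps all power series into the kernel of $\debar$. The quadratic equation imposed in earlier versions is needed for the ellipticity of $\debar$, but not for the Fueter-Sce phenomenon. Sce's parity hypothesis becomes a condition on Morse indices, and it holds automatically on the span of the quadratic cone of a $C^*$-algebra.

Three questions are left open. We have described the image of the transform only in the case of Proposition~\ref{prop:inverse}. We have not treated subspaces on which the exponential is unbounded, except for other real forms of admissible ones, to which our polynomial identities carry over. Finally, we have considered only integer powers of the Laplacian. We do not address the conjecture in~\cite[\S8]{gs} on steps of even length, nor whether Qian's theorem~\cite{qian} extends to non-quadratic subspaces with $|\nabla\lambda|=1$ and Hessians of odd index.

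\end{document}
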